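# A sharp angle condition for almost global stability of converter-based power systems on multiple time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study AC power systems built from grid-forming converters with dispatchable virtual oscillator control (dVOC), cascaded inner loops, and dynamic transmission lines. Subotić, Groß, Colombino, and Dörfler proved almost global asymptotic stability for lightly loaded networks with a uniform inductance-resistance ratio and consistent set-points. We determine the exact range of angles in which the loading condition can be dropped. Let $\Theta$ be the spread of the steady-state voltage angles, and let $\delta$ be the largest mismatch between a line's impedance angle and the rotation angle of the controller. If $2\Theta+\delta\le\pi/2$, then on every connected network and with any stable inner loops, the operating point is almost globally asymptotically stable for all sufficiently small dVOC gains. Beyond this threshold we construct networks on which the statement fails. For a uniform ratio, the threshold is $\Theta=\pi/4$. We also give explicit gain bounds that have the optimal order in the network parameters and extend to inconsistent set-points.

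## I. Introduction

Converter-based power systems combine a slow nonlinear synchronization mechanism with much faster circuit and control dynamics. Dispatchable virtual oscillator control is one of the few strategies for which this combination has been analyzed globally. Almost global asymptotic stability was proved for static lines in [2] and for dynamic lines in [3]. Subotić, Groß, Colombino, and Dörfler [1, Th. 6] added the output filters and the voltage and current loops, using a composite Lyapunov function. All three works assume a uniform inductance-resistance ratio and consistent set-points, and [1] names the removal of these assumptions as a research direction.

He, Häberle, Subotić, and Dörfler [4] treated non-uniform ratios and certain drooped steady states. Their model has static lines and no inner loops, and their voltage set-points must be proportional to the moduli of a dominant eigenvector. The large-signal results in [5], [6] concern converters tied to a stiff grid, and the recent certificates with line dynamics in [7], [8] are small-signal results.

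The theorems in [1]–[4] all contain a loading condition: a normalized power at each bus must be smaller than the algebraic connectivity $\lambda_2(L)$ of the whole network. A single weak line therefore restricts the certified power flow everywhere, regardless of the gains.

Our contribution is twofold. First, we replace the loading condition and the uniform ratio by the inequality $2\Theta+\delta\le\pi/2$, which involves neither the topology nor the line strengths, and we prove that this threshold is exact (Theorem 4). Second, we give explicit gain bounds (Theorem 5). They cover drooped steady states, improve the admissible synchronization gain by a factor of order $|L|/\lambda_2(L)$, and contain [1, Th. 6] as a special case.

The proofs use an integral inequality along trajectories in place of a Lyapunov function. The approach belongs to the tradition of Popov and Zames–Falb multipliers [9], [10]. Testing with a Hilbert transform in time goes back to Kaplan [11], and the sector bound for the cubic nonlinearity is known from the complex Ginzburg–Landau equation [12]. Conditions that add node phases to edge phases are known for linear networks [13]. Almost global results for strongly coupled oscillators with real coupling weights are given in [14].

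Section II gives a general stability criterion, and Section III applies it to oscillator networks with complex weights. Section IV introduces the power system and states the main results. Section V contains an example, and Section VI concludes.

### Notation

The imaginary unit is $\mathrm j$, and $\mathbf 1$ is the vector of ones. We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, and $|x|_{\mathcal C}$ for the distance from $x$ to a set $\mathcal C$. For functions on $\mathbb R$, we let $\langle u,v\rangle=\int u^*v\,dt$ and $\|u\|^2=\langle u,u\rangle$, and $\tilde u$ is the unitary Fourier transform. Scalar functions act on vectors entrywise. Throughout, $B$ is the oriented incidence matrix of a connected graph with $n\ge2$ nodes.

## II. An integral criterion for almost global asymptotic stability

Consider
$$\dot X=f(X),\tag{1}$$
where $f$ is a smooth vector field on a Euclidean space. Let $\mathcal C$ be a nonempty compact set of equilibria, let $0\notin\mathcal C$ be another equilibrium, and put $\mathcal W=\mathcal C\cup\{0\}$.

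**Definition 1 (Almost global asymptotic stability).** The set $\mathcal C$ is almost globally asymptotically stable if it is Lyapunov stable and attracts all initial conditions outside a set of Lebesgue measure zero.

**Definition 2 (Test curves).** A test curve is a smooth curve $X$, defined on $\mathbb R$, that equals a point $X_-\in\mathcal W$ near $-\infty$ and a point $X_+\in\mathcal W$ near $+\infty$, with $X_+=0$ whenever $X_-=0$. Its residual is $\varrho=\|\dot X-f(X)\|$.

**Theorem 1 (Integral criterion).** Suppose that all solutions of (1) are bounded for $t\ge0$. Let $\mathcal O\supset\mathcal W$ be an open forward invariant set that every solution enters, and let $\mathcal D\supset\mathcal O$ be convex. Both may be the whole space. Suppose that, for some $c_0$, every test curve in $\mathcal D$ satisfies
$$\int_{\mathbb R}|X|_{\mathcal W}^2\,dt\le c_0\varrho^2.\tag{2}$$
Then every solution tends to $\mathcal C$ or to $0$, the origin is hyperbolic and unstable, and $\mathcal C$ is almost globally asymptotically stable.

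*Proof.* Let $X$ be a solution starting in $\mathcal O$, and let $t_1\ge1$. Choose $X_-\in\mathcal C$ nearest to $X(0)$ and $X_+\in\mathcal W$ nearest to $X(t_1)$. With a fixed smooth cutoff, interpolate convexly from $X_-$ to $X(t)$ on $[0,1]$ and from $X(t)$ to $X_+$ on $[t_1,t_1+1]$. This gives a test curve in $\mathcal D$ that solves (1) outside these two intervals. Since $f(X_\pm)=0$, Grönwall's inequality and (2) yield
$$\int_0^{t_1}|X|_{\mathcal W}^2\,dt\le c_1|X(0)|_{\mathcal C}^2+c_2|X(t_1)|_{\mathcal W}^2.$$
Here $c_1,c_2$ are independent of $t_1$, and $c_1$ is uniform for $X(0)$ near $\mathcal C$. The right side is bounded, so $|X(t)|_{\mathcal W}\to0$ by Barbalat's lemma. Letting $t_1\to\infty$ then gives $\int_0^\infty|X|^2_{\mathcal W}\,dt\le c_1|X(0)|^2_{\mathcal C}$.

Near $\mathcal C$ we have $|X|_{\mathcal W}=|X|_{\mathcal C}$ and $|f(X)|\le c_3|X|_{\mathcal C}$. While the solution stays in this neighborhood, it therefore satisfies $|X(t)|^2_{\mathcal C}\le(1+2c_1c_3)|X(0)|^2_{\mathcal C}$. This proves Lyapunov stability.

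If $Df(0)$ has an eigenvalue on the imaginary axis, the linearization has a nonzero periodic or constant solution $p$. Apply (2) to $\sigma\chi(t/t_1)p(t)$, where $\chi$ is a bump function. Divide by $\sigma^2$ and let $\sigma\to0$. The left side grows linearly in $t_1$ and the right side is $O(1/t_1)$, a contradiction. Hence the origin is hyperbolic.

If the origin were stable, the regions of attraction of $0$ and $\mathcal C$ would split the state space into two nonempty open sets. So it is unstable, and its region of attraction is a stable manifold of positive codimension, which has measure zero. ∎

## III. Stability theory for oscillator networks with fast linear dynamics

### A. Networks with complex weights

Let $g(z)=(|z|^2-1)z$ for $z\in\mathbb C$, and consider
$$M\big(\dot z+Ag(z)\big)+(H+E)z+Cx=0,\qquad \dot x=\eta^{-1}Fx+G\dot z.\tag{3}$$
Here $z\in\mathbb C^n$, the vector $x$ collects all fast states, $F$ is Hurwitz, $\eta>0$, and $E\mathbf 1=0$. Moreover, $M=\operatorname{diag}(m_k)$, $A=\operatorname{diag}(a_k)$, and $H=B\operatorname{diag}(w_e)B^{\mathsf T}$, where $a_k>0$ and the nonzero complex weights satisfy
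$$|\arg m_k|\le\varphi<\pi/2,\qquad|\arg w_e|\le\psi<\pi/2.$$
The target set is $\mathcal C=\{(e^{\mathrm j\theta}\mathbf 1,0):\theta\in\mathbb R\}$.

A subscript $m$ marks norms and inner products with weights $|m_k|$, so that $|z|_m^2=\sum_k|m_k||z_k|^2$. Let $\mathbf 1^\perp$ be the orthogonal complement of $\mathbf 1$ for these weights, and fix $\lambda>0$ such that
$$\operatorname{Re}y^*Hy=\sum_e\operatorname{Re}w_e\,|(B^{\mathsf T}y)_e|^2\ge\lambda|y|_m^2\qquad\text{for }y\in\mathbf 1^\perp.\tag{4}$$
Define $a=\max_ka_k$, $r=(a/\min_ka_k)^{1/2}$, and
$$\gamma_0=\eta\sup_{\omega\in\mathbb R}|M^{-1}C(\mathrm j\omega I-F)^{-1}G|_m,\qquad\varepsilon=\frac{|M^{-1}E|_m}{\lambda},\qquad\gamma=\frac{\gamma_0+\varepsilon}{1-\varepsilon}.$$

**Condition 1 (Phase condition).** It holds that $\varphi,\psi\le\pi/3$ and $\varepsilon<1$, and $b=(1+\gamma)^2a/\lambda$ satisfies
$$b+\frac4\pi\sqrt b\,\tan\psi+\gamma(r+\tan\psi)<\frac{\cos(\varphi+\psi)}{\cos\psi}-\frac{r-r^{-1}}2\sin\varphi.\tag{5}$$

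**Condition 2 (Loading condition).** It holds that $r=1$, $E=0$, and
$$a<\lambda_*,\qquad\gamma<\frac{\lambda_*-a}{\lambda_*-a+|M^{-1}H|_m},$$
where $\lambda_*$ is the minimum of $\operatorname{Re}\sum_k|m_k|\,\overline{y_k}(M^{-1}Hy)_k$ over $y\in\mathbf 1^\perp$ with $|y|_m=1$.

### B. Boundedness and multiplier inequalities

**Lemma 1 (Boundedness).** All solutions of (3) are bounded for $t\ge0$.

*Proof.* The variable $\check x=x-Gz$ satisfies $\eta\,\frac{d}{dt}\check x=F\check x+FGz$. Let $F^*P+PF=-I$. By Young's inequality,
$$\tfrac{d}{dt}\big(|z|^2+\eta\check x^*P\check x\big)\le-2\sum_ka_k|z_k|^4+c|z|^2-\tfrac12|\check x|^2\tag{6}$$
for some $c$. The right side is negative outside a compact set. ∎

**Lemma 2 (Sector bound).** Let $g_0(z)=|z|^2z$ and $|\arg c|\le\pi/3$. For all $z,z'\in\mathbb C$,
$$\operatorname{Re}\big[c\,\overline{(z-z')}\,(g_0(z)-g_0(z'))\big]\ge0.$$
With $g$ in place of $g_0$, the left side is at least $-\operatorname{Re}c\,|z-z'|^2$.

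*Proof.* Put $q=z-z'$ and $z_s=z'+sq$. Then $\bar q(g_0(z)-g_0(z'))=\int_0^1(2|z_s|^2|q|^2+z_s^2\bar q^2)\,ds$. The second summand has half the modulus of the first, so the integrand lies in the sector $|\arg|\le\pi/6$. ∎

For $T>0$, define
$$(\Lambda z)(t)=\frac1\pi\int_0^T\frac{2z(t)-z(t+h)-z(t-h)}{h^2}\,dh.$$
Its symbol $\Lambda(\omega)=\frac2\pi\int_0^T(1-\cos\omega h)h^{-2}dh$ equals $|\omega|$ when $T=\infty$. Consequently,
$$\max\Big\{0,\,|\omega|-\frac4{\pi T}\Big\}\le\Lambda(\omega)\le|\omega|.\tag{7}$$

**Lemma 3 (Multiplier).** Let $z,q:\mathbb R\to\mathbb C$ be smooth, with $\dot z$ and $q$ compactly supported, and let $\mu=\tan\psi$.

1. $\|\Lambda z\|\le\|\dot z\|$, and $\langle\Lambda z,\dot z\rangle$ is purely imaginary.
2. If $|\arg c|\le\pi/3$, then $\operatorname{Re}[c\langle\Lambda z,g(z)\rangle]\ge-\frac T\pi|c|\,\|\dot z\|^2$.
3. If $|\arg c|\le\psi$, then $\operatorname{Re}[c\langle\dot q+\mu\Lambda q,q\rangle]\ge-\frac{4\mu}{\pi T}\operatorname{Re}c\,\|q\|^2$.

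*Proof.* The map $\dot z\mapsto\Lambda z$ has the symbol $\Lambda(\omega)/(\mathrm j\omega)$, which is imaginary and has modulus at most one. This proves the first claim.

With $\Delta_hz=z(\cdot+h)-z$, a shift of the integration variable gives
$$\langle\Lambda z,g(z)\rangle=\frac1\pi\int_0^T\langle\Delta_hz,\Delta_hg(z)\rangle\,h^{-2}dh.\tag{8}$$
The second claim follows from Lemma 2 and $\|\Delta_hz\|\le h\|\dot z\|$.

The left side of the third claim is $\int(\omega\operatorname{Im}c+\mu\Lambda(\omega)\operatorname{Re}c)|\tilde q|^2d\omega$. Now use (7) and $|\operatorname{Im}c|\le\mu\operatorname{Re}c$. ∎

### C. Almost global asymptotic stability of oscillator networks

**Theorem 2 (Explicit stability conditions).** Under Condition 1 or Condition 2, the conclusions of Theorem 1 hold for (3).

*Proof.* By Lemma 1, it suffices to verify (2) for an arbitrary test curve $(z,x)$. The constants in $O(\cdot)$ depend on the system but not on the curve.

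*Step 1: common estimates.* Write $g_k=g(z_k)$. By Definition 2, the number
$$U=\operatorname{Re}\langle g_k,\dot z_k\rangle=\tfrac14\big[(|z_k|^2-1)^2\big]_{-\infty}^{+\infty}$$
is nonnegative and independent of $k$. Define
$$N_k^2=\|\dot z_k\|^2+aa_k\|g_k\|^2+(a+a_k)U,\qquad N^2=\sum_k|m_k|N_k^2,$$
and let $p=\dot z+Ag(z)$ and $d=p+M^{-1}Hz$. Expanding squares gives
$$\|\dot z\|_m\le N,\qquad\|p\|_m\le N,\qquad\|\dot z+ag(z)\|_m\le rN,\tag{9}$$
with $\|p\|_m=N$ if $r=1$.

Decompose $z=z_0\mathbf 1+y$ with $y(t)\in\mathbf 1^\perp$. Then $y$ has compact support. For $\mathcal E=\operatorname{Re}\langle y,Hy\rangle$, inequality (4) gives
$$\lambda\|y\|_m^2\le\mathcal E\le\|y\|_m\|M^{-1}Hz\|_m\le\|y\|_m(N+\|d\|_m),$$
and therefore
$$\lambda\|y\|_m\le N+\|d\|_m,\qquad\lambda\mathcal E\le(N+\|d\|_m)^2.\tag{10}$$
Up to errors of $L^2$ norm $O(\varrho)$, we have $d=-M^{-1}(Ey+Cx)$ and $\dot x=\eta^{-1}Fx+G\dot z$. Since $x$ has compact support, Plancherel's theorem gives $\|x\|=O(N+\varrho)$ and $\|d\|_m\le\varepsilon(N+\|d\|_m)+\gamma_0N+O(\varrho)$. Thus
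$$\|d\|_m\le\gamma N+O(\varrho).\tag{11}$$
Pointwise, $|(z,x)|_{\mathcal W}\le|x|+|z-z_1\mathbf 1|+2\sqrt n\,|g_1|$. Hence (2) follows once we show that $N=O(\varrho)$.

*Step 2: Condition 1.* Let $\mu=\tan\psi$ and
$$\xi=\dot z+ag(z)+\mu\Lambda z.$$
By (9) and Lemma 3, $\|\xi\|_m\le(r+\mu)N$. We split $\operatorname{Re}\langle\xi,Md\rangle$ into node and edge terms:
$$\operatorname{Re}\langle\xi,Md\rangle=\sum_k\operatorname{Re}[m_k\langle\xi_k,p_k\rangle]+\sum_e\operatorname{Re}[w_e\langle(B^{\mathsf T}\xi)_e,(B^{\mathsf T}z)_e\rangle].\tag{12}$$
At a node,
$$\langle\dot z_k+ag_k,p_k\rangle=N_k^2+\mathrm j(a-a_k)\operatorname{Im}\langle g_k,\dot z_k\rangle.$$
The imaginary part has modulus at most $\frac{a-a_k}{2\sqrt{aa_k}}N_k^2\le\frac12(r-r^{-1})N_k^2$. By the first two claims of Lemma 3, the node sum is therefore at least
$$\Big[\cos\varphi-\Big(\mu+\frac{r-r^{-1}}2\Big)\sin\varphi-\frac{\mu aT}\pi\Big]N^2=\Big[\beta_0-\frac{\mu aT}\pi\Big]N^2,$$
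where $\beta_0$ denotes the right side of (5). By Lemma 2 and the third claim of Lemma 3, the edge sum is at least $-\big(a+\frac{4\mu}{\pi T}\big)\mathcal E$.

The left side of (12) is at most $(r+\mu)N\|d\|_m$. Using (10) and (11), we obtain
$$\Big[\beta_0-\frac{\mu aT}\pi-b-\frac{4\mu b}{\pi aT}-\gamma(r+\mu)\Big]N^2\le O(N\varrho+\varrho^2).$$
For $T=2\sqrt b/a$, the bracket is positive by (5). Hence $N=O(\varrho)$.

*Step 3: Condition 2.* We have $\operatorname{Re}\langle y,\dot z\rangle_m=\operatorname{Re}\langle y,\dot y\rangle_m=0$. By Lemma 2,
$$\operatorname{Re}\langle y,g(z)\rangle_m=\operatorname{Re}\langle y,g(z)-g(z_0)\mathbf 1\rangle_m\ge-\|y\|_m^2.$$
Pairing $d$ with $y$ thus gives $(\lambda_*-a)\|y\|_m\le\|d\|_m$, and so
$$N=\|p\|_m\le\Big(1+\frac{|M^{-1}H|_m}{\lambda_*-a}\Big)\|d\|_m.$$
Together with (11) and Condition 2, this gives $N=O(\varrho)$. ∎

The next theorem gives up explicit constants. In return it allows $\psi>\pi/3$ and reaches the boundary $\varphi+\psi=\pi/2$. It is proved in Appendix A.

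**Theorem 3 (Small gains).** Let $r=1$, $E=0$, $\varphi\le\pi/3$, and $\varphi+\psi\le\pi/2$. Suppose that zero is a simple eigenvalue of $M^{-1}H$ and that all other eigenvalues have positive real part. Then there exist $a_0,\eta_0>0$ such that the conclusions of Theorem 1 hold for (3) whenever $a\le a_0$ and $\eta\le\eta_0$.

## IV. Multi-converter power system with dispatchable virtual oscillator control

### A. Closed-loop dynamics

We use the model and controllers of [1], written with complex $dq$ signals in a frame rotating at the nominal frequency $\omega_0$:
$$\tfrac d{dt}\hat v=\eta\big(K\hat v-e^{\mathrm j\kappa}Bi_t+\alpha\Phi(\hat v)\hat v\big),\tag{13}$$
$$\begin{aligned}
L_T\tfrac d{dt}i_t&=-Z_Ti_t+B^{\mathsf T}v,\\
C_f\tfrac d{dt}v&=-Y_fv-Bi_t+i_f,&\dot\zeta_v&=v-\hat v,\\
L_f\tfrac d{dt}i_f&=-K_{p,f}(i_f-i_f^r)-K_{i,f}\zeta_f,&\dot\zeta_f&=i_f-i_f^r,\\
i_f^r&=Y_fv+Bi_t-K_{p,v}(v-\hat v)-K_{i,v}\zeta_v.
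\end{aligned}\tag{14}$$
The states are the reference voltages $\hat v$, line currents $i_t$, terminal voltages $v$, filter currents $i_f$, and integrator states $\zeta_v,\zeta_f$. The circuit and gain matrices are diagonal, and $Z_T=R_T+\mathrm j\omega_0L_T$. The line resistances $r_{t,e}$, line inductances $\ell_{t,e}$, filter parameters $c_{f,k},\ell_{f,k}$, and all gains are positive. The angle $\kappa$ lies in $[0,\pi/2]$, and $\alpha$ is the gain called $\eta_a$ in [1]. The set-points enter through
$$K=\operatorname{diag}\big(e^{\mathrm j\kappa}(p_k^\star-\mathrm jq_k^\star)/v_k^{\star2}\big),\qquad\Phi(\hat v)=\operatorname{diag}\big(1-|\hat v_k|^2/v_k^{\star2}\big).$$

Let $Y(s)=B(Z_T+sL_T)^{-1}B^{\mathsf T}$, and let $\hat Y(s)$ be the transfer function of (14) from $\hat v$ to $Bi_t$. The integrators ensure that $\hat Y(0)=Y(0)$. We also allow ideal inner loops, meaning $v=\hat v$ and $\hat Y=Y$. The reduced-order model is (13) with $Bi_t=Y(0)\hat v$.

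**Assumption 1 (Stable fast dynamics).** The linear system (14) with $\hat v=0$ is asymptotically stable.

### B. Operating points

A synchronous state consists of a frequency offset $\nu\in\mathbb R$ and a vector $v^\circ$ with nonzero entries such that
$$\mathrm j\nu v^\circ=\eta\big(K-e^{\mathrm j\kappa}\hat Y(\mathrm j\nu)+\alpha\Phi(v^\circ)\big)v^\circ.\tag{15}$$
Let $\mathcal T$ be the circle formed by all phase rotations of $v^\circ$ together with the steady-state response of (14). The set-points are consistent if (15) has a solution with $\nu=0$ and $|v_k^\circ|=v_k^\star$. In that case we use such a solution, and $\mathcal T$ is the target set of [1].

Let $y_e=(r_{t,e}+\mathrm j(\omega_0+\nu)\ell_{t,e})^{-1}$ and $L=B\operatorname{diag}(|y_e|)B^{\mathsf T}$, and let $\lambda_2(L)$ be the second smallest eigenvalue of $L$. Our conditions use four quantities.

- The angle spread $\Theta$ is the length of the shortest arc containing all $\arg v_k^\circ$.
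- The impedance mismatch is $\delta=\max_e|\arg(e^{\mathrm j\kappa}y_e)|$. In the setting of [1], $\delta=0$.
- The lag of the fast dynamics is measured by $\Gamma=\sup_{\omega\ne0}|\hat Y(\mathrm j\nu+\mathrm j\omega)-\hat Y(\mathrm j\nu)|/|\omega|$.
- The static tracking error is $\Xi=|D-\operatorname{diag}((Dv^\circ)_k/v_k^\circ)|$, where $D=\hat Y(\mathrm j\nu)-Y(\mathrm j\nu)$. It vanishes if $\nu=0$ or if the inner loops are ideal.

### C. Main result

**Theorem 4 (Sharp angle condition).**

(i) Suppose that Assumption 1 holds, the set-points are consistent, and
$$2\Theta+\delta\le\pi/2.$$
Then there exist $\alpha_0,\eta_0>0$ such that $\mathcal T$ is almost globally asymptotically stable for (13)–(14) whenever $\alpha\le\alpha_0$ and $\eta\le\eta_0$. Every solution tends to $\mathcal T$ or to the origin, and the origin is hyperbolic and unstable.

(ii) Let $\Theta\in(0,\pi/2]$ and $\delta\in[0,\pi/2)$ satisfy $2\Theta+\delta>\pi/2$, and let $0<\kappa<\pi/2-\delta$. There exist a network and consistent set-points with these values of $\Theta$ and $\delta$, and with all $v_k^\star=1$, that have the following property. For every $\alpha>0$ and all inner loops satisfying Assumption 1, the set $\mathcal T$ fails to be almost globally asymptotically stable for all sufficiently small $\eta$. In the reduced-order model it fails for all $\alpha,\eta>0$.

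**Theorem 5 (Explicit control gains).** Under Assumption 1, the stability conclusions of Theorem 4(i) hold for a synchronous state in each of the following cases.

(a) Condition 1 holds with
$$\varphi=\Theta,\quad\psi=\Theta+\delta,\quad a_k=\alpha\frac{|v_k^\circ|^2}{v_k^{\star2}},\quad\lambda=\cos\psi\,\frac{\min_k|v_k^\circ|^2}{\max_k|v_k^\circ|^2}\lambda_2(L),\quad\gamma_0=\eta\Gamma,\quad\varepsilon=\frac\Xi\lambda.$$
The set-points need not be consistent.

(b) The set-points are consistent, and
$$\alpha<\lambda_*,\qquad\eta\Gamma<\frac{\lambda_*-\alpha}{\lambda_*-\alpha+|e^{\mathrm j\kappa}Y(0)-K|},$$
where $\lambda_*$ is the minimum of $\operatorname{Re}v^*(e^{\mathrm j\kappa}Y(0)-K)v$ over unit vectors $v\perp v^\circ$.

**Corollary 1 (Uniform ratio).** Let Assumption 1 hold, let the set-points be consistent, and let $\delta=0$ and $\Theta<\pi/4$. Then $\mathcal T$ is almost globally asymptotically stable if
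$$\alpha\le\frac{\cos^22\Theta}{12}\,\frac{v_{\min}^{\star2}}{v_{\max}^{\star2}}\,\lambda_2(L),\qquad\eta\Gamma\le\frac{\cos2\Theta}4.$$

The next result expresses Assumption 1 and $\Gamma$ in terms of the inner gains. Let $\rho=\max_e\ell_{t,e}/r_{t,e}$, $y_R=|BR_T^{-1}B^{\mathsf T}|$, $\tau_v=|K_{p,v}^{-1}C_f|$, and $\tau_f=|K_{p,f}^{-1}L_f|$.

**Proposition 1 (Inner control loops).** Suppose that $K_{p,v}^2\succeq2C_fK_{i,v}$ and
$$\tau_f\big(y_R+|Y_f|+\tfrac32|K_{p,v}|\big)\le\tfrac12\min_kc_{f,k}.$$
Then Assumption 1 holds, and $\Gamma\le\rho|L|+3\tau_vy_R$ at $\nu=0$. Ideal inner loops give $\Gamma\le\rho|L|$.

These four results are proved in Appendix B.

### D. Interpretation of the stability conditions

Theorem 4 shows that power flow obstructs small-gain stabilization only when it spreads the voltage angles too far. The inner loops enter only through Assumption 1 and the quantities $\Gamma$ and $\Xi$. In particular, the voltage loop need not be faster than the lines.

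**Remark 1 (Comparison with [1]).** Appendix C shows that the hypotheses of [1, Th. 6] imply those of Theorem 5(b). Case (b) thus retains the lightly loaded operating points with $\Theta>\pi/4$, for which Theorem 4(ii) makes some additional hypothesis unavoidable. The conditions in [1], [3] force $\eta\rho|L|=O(\lambda_2(L)/|L|)$. With fast inner loops, Corollary 1 allows $\eta\rho|L|$ to be of order one.

**Remark 2 (Optimal order of the gain bounds).** Take $\delta=0$, zero power flow, and ideal inner loops. Then (5) follows from $(1+\gamma)^2\alpha/\lambda_2(L)+\gamma<1$ with $\gamma=\eta\rho|L|$.

At $\alpha=0$, the mode belonging to the eigenvalue $|L|$ has the characteristic equation $S^2+(1+\mathrm j\tan\kappa)(S+\gamma)=0$, where $S=\rho s$. For $\gamma>0$, it has an imaginary root only at $\gamma=1/\sin^2\kappa$, and it has an unstable root for large $\gamma$. Hence $\mathcal T$ is unstable if $\gamma>1/\sin^2\kappa$ and $\alpha$ is small. The bound $\gamma<1$ is therefore the best one that holds for all $\kappa$.

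The bound on $\alpha$ is optimal up to a constant factor. The five-node ring in Appendix B traps an open set of initial conditions away from $\mathcal T$ when $\alpha/\lambda_2(L)$ is large and $\eta$ is small.

## V. Illustrative example

Let the set-points be consistent with equal voltage magnitudes, and let $\delta=0$ and $\Theta\le\pi/6$. Choose
$$\alpha\le\lambda_2(L)/10,\qquad\eta\Gamma\le1/10.\tag{16}$$
The left side of (5) is then below $0.573$ and the right side exceeds $0.577$. So (16) guarantees almost global asymptotic stability on every network that satisfies Assumption 1.

For instance, take a chain of three converters whose lines have admittance magnitudes $1$ and $\sigma$. Let the angle difference be $\pi/6$ across the first line and zero across the second. Then $\operatorname{Re}K_{11}=1-\cos(\pi/6)>0.13$, while the vector $(1,1,-2)$ shows that $\lambda_2(L)\le3\sigma/2$. The parametric conditions in [1]–[4] all imply $\max_k\operatorname{Re}K_{kk}<\lambda_2(L)$, so for $\sigma\le0.08$ they fail for every choice of gains. The rule (16) applies for all $\sigma>0$.

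## VI. Conclusion and outlook

We identified $2\Theta+\delta\le\pi/2$ as the exact range of angles in which small dVOC gains yield almost global asymptotic stability on all networks, with line dynamics and inner loops included. The threshold is a worst case over networks, and particular networks tolerate larger angles.

Two questions remain open. Our loading-free gain bounds are explicit only when $2\Theta+\delta<\pi/2$ and $\Theta+\delta\le\pi/3$, and explicit bounds on the rest of the range would be useful. For inconsistent set-points, Theorem 5(a) certifies a given synchronous state, but it does not decide when such a state exists.

## Appendix A. Proof of Theorem 3

Let $\mathcal H$ be the Hilbert transform with symbol $\mathrm j\operatorname{sgn}\omega$. It is bounded on $L^4$ by M. Riesz's theorem [15]. The next proof uses Riesz's device of integrating a power of a function with one-sided spectrum.

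**Lemma 4 (Quartic inequality).** For smooth compactly supported $u:\mathbb R\to\mathbb C$, it holds that $|\langle\mathcal Hu,g_0(u)\rangle|\le\sqrt2\int|u|^4dt$.

*Proof.* Normalize $\int|u|^4dt=1$. Put $h=\mathcal Hu$, $J=\langle h,g_0(u)\rangle$, and $S=\int|u|^2|h|^2dt$. Both $u-\mathrm jh$ and $\overline{u+\mathrm jh}$ have spectrum in $[0,\infty)$. So does their product, which is the $L^2$ function $-U_1-\mathrm jU_2$ with
$$U_1=|h|^2-|u|^2,\qquad U_2=2\operatorname{Re}(\bar uh).$$
The square of this product integrates to zero. Hence $U_1$ and $U_2$ are orthogonal and have equal norms. Bessel's inequality for the unit vector $|u|^2$ gives
$$(S-1)^2+4(\operatorname{Re}J)^2\le\|U_2\|^2.$$
By Cauchy–Schwarz, $4(\operatorname{Im}J)^2\le4\|\operatorname{Im}(\bar uh)\|^2=4S-\|U_2\|^2$. Adding the two bounds yields $4|J|^2\le4S-(S-1)^2\le8$. ∎

**Lemma 5 (Limit system).** If $\varphi\le\pi/3$ and $\varphi+\psi\le\pi/2$, then the origin is globally asymptotically stable for
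$$\dot u+g_0(u)+M^{-1}Hu=0.\tag{17}$$

*Proof.* For smooth compactly supported $u$, let $d$ denote the left side of (17). Note that $\tan\varphi\tan\psi\le1$. We again split $\operatorname{Re}\langle\xi,Md\rangle$ as in (12).

If $\psi\le\pi/3$, take $\xi=\dot u+g_0(u)+\tan\psi\,\Lambda u$ with $T=\infty$. The edge terms are nonnegative by Lemma 2 and the computation in the third claim of Lemma 3. By Lemma 2 and identity (8) for $g_0$, the term at node $k$ is at least
$$\operatorname{Re}m_k\big(\|\dot u_k\|^2+\|g_0(u_k)\|^2\big)-\tan\psi\,|\operatorname{Im}m_k|\,\|\dot u_k\|^2\ge\operatorname{Re}m_k\int|u_k|^6dt.$$
Thus $\int|u|^6dt\le c\sup|\xi|\int|d|\,dt$, and $\sup|\xi|$ is bounded in terms of the $C^2$ norm of $u$.

If $\psi>\pi/3$, then $\varphi<\pi/6$, and we take $\xi=u+\tan\varphi\,\mathcal Hu$. The edge terms are nonnegative because $\operatorname{Re}w_e\ge\tan\varphi\,|\operatorname{Im}w_e|$. Moreover,
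$$\operatorname{Re}[m_k\langle\xi_k,\dot u_k\rangle]=\int\big(|\omega|\tan\varphi\operatorname{Re}m_k-\omega\operatorname{Im}m_k\big)|\tilde u_k|^2d\omega\ge0.$$
By Lemma 4, the cubic term at node $k$ is at least $|m_k|(\cos\varphi-\sqrt2\tan\varphi)\int|u_k|^4dt$. This coefficient is positive for $\varphi\le\pi/6$. Hölder's inequality gives $\int|u|^4dt\le c\int|d|^{4/3}dt$.

Because of the cubic damping, solutions of (17) that start in a given ball are uniformly bounded in $C^2$. Cut such a solution off to zero on $[0,1]$ and $[t_1,t_1+1]$. Then $d$ is supported in these intervals and has size $O(|u(0)|+|u(t_1)|)$. In both cases we obtain
$$\int_0^{t_1}|u|^6dt\le c\big(|u(0)|+|u(t_1)|\big),$$
with $c$ uniform over the ball. Barbalat's lemma gives $u\to0$, and hence $\int_0^\infty|u|^6dt\le c|u(0)|$. Since $\dot u$ is uniformly bounded, $\sup_t|u(t)|\to0$ as $u(0)\to0$. ∎

*Proof of Theorem 3.* Fix $\sigma\in(0,1)$, to be chosen below, and let $\mathcal D=\{(z,x):a|z|^2<\sigma\}$. This set is convex.

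*Step 1: construction of $\mathcal O$.* In the variables $u=\sqrt a\,z$ and $x_a=\sqrt a\,x$, system (3) reads
$$\dot u+g_0(u)+M^{-1}Hu=au-M^{-1}Cx_a,\qquad\dot x_a=\eta^{-1}Fx_a+G\dot u.$$
In these variables, (6) holds with quartic term $-2\sum_k|u_k|^4$ and with $c$ independent of $a,\eta\in(0,1]$. Hence $\limsup|u|\le R$ for a uniform $R$. The $L^\infty$ gain from $u$ to $x_a-Gu$ does not depend on $\eta$, so $x_a$, and then $\dot u$, also have uniform ultimate bounds. The equation for $x_a$ now gives $\limsup|x_a|=O(\eta)$, uniformly over all solutions.

By Lemma 5 and the converse Lyapunov theorem [16, Th. 4.17], system (17) has a smooth, positive definite, radially unbounded Lyapunov function $V_0$ with negative definite derivative. Choose $\ell>0$ with $\{V_0\le\ell\}\subset\{|u|^2<\sigma\}$. Then choose $\ell'>0$ so small that $\dot V_0<0$ on the compact set $\{V_0\ge\ell,\ |u|\le R+1,\ x_a^*Px_a\le\ell'\}$ whenever $a\le\ell'$. For small $\eta$, the set
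$$\mathcal O=\{V_0(u)<\ell,\ x_a^*Px_a<\ell'\}\subset\mathcal D$$
is forward invariant and is entered by every solution. For small $a$ it contains $\mathcal W$.

*Step 2: inequality (2).* Let $\Pi$ be the spectral projection of $M^{-1}H$ belonging to its nonzero eigenvalues, so that $\ker\Pi=\mathbb C\mathbf 1$. For a test curve in $\mathcal D$, use the notation of Step 1 in the proof of Theorem 2. The compactly supported function $\Pi z$ satisfies
$$\tfrac d{dt}\Pi z+M^{-1}H\,\Pi z=\Pi d-a\Pi g(z).$$
For $a\le\sigma$, we have $a|g(z_k)-g(z_l)|\le4\sigma|z_k-z_l|$ on $\mathcal D$. Plancherel's theorem therefore gives $\|\Pi z\|\le c(\|d\|+\sigma\|\Pi z\|)$, where $c$ depends only on $M$ and $H$. Choose $\sigma<1/(2c)$. Then
$$N=\|d-M^{-1}H\Pi z\|_m\le c'\|d\|_m,$$
where $c'$ also depends only on $M$ and $H$. Since $\gamma$ is proportional to $\eta$, inequality (11) gives $N=O(\varrho)$ for small $\eta$. This proves (2), and Theorem 1 applies. ∎

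## Appendix B. Proofs for the multi-converter system

*Proof of Theorem 5.* Rotate $v^\circ$ so that $|\arg v_k^\circ|\le\Theta/2$, and let $V=\operatorname{diag}(v^\circ)$. Pass to the frame that rotates with the synchronous state. This does not change distances to $\mathcal T$. In this frame, write (14) as $\dot u=Fu+G_0\hat v$, $Bi_t=C_0u$, where $F$ is Hurwitz. The variable $x=u+F^{-1}G_0\hat v$ satisfies
$$\dot x=Fx+F^{-1}G_0\tfrac d{dt}\hat v,\qquad Bi_t=\hat Y(\mathrm j\nu)\hat v+C_0x.$$
Put $\hat v=Vz$, use $\eta t$ as time, and eliminate $K$ by (15). Multiplying (13) by $V$ gives
$$V^2\big(\dot z+Ag(z)\big)+e^{\mathrm j\kappa}V\Big(\hat Y(\mathrm j\nu)-\operatorname{diag}\frac{(\hat Y(\mathrm j\nu)v^\circ)_k}{v_k^\circ}\Big)Vz+e^{\mathrm j\kappa}VC_0x=0.$$
Split $\hat Y(\mathrm j\nu)=Y(\mathrm j\nu)+D$. The first part yields a symmetric matrix $H$ with zero row sums, and the second a matrix $E$ with $E\mathbf 1=0$. We obtain (3) with $C=e^{\mathrm j\kappa}VC_0$, $G=F^{-1}G_0V$, and
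$$m_k=(v_k^\circ)^2,\qquad w_e=e^{\mathrm j\kappa}y_ev_k^\circ v_l^\circ\quad\text{for }e=\{k,l\}.\tag{18}$$
Thus $\varphi=\Theta$ and $\psi=\Theta+\delta$ are admissible.

Since $|z|_m=|Vz|$ and $C_0(sI-F)^{-1}F^{-1}G_0=(\hat Y(\mathrm j\nu+s)-\hat Y(\mathrm j\nu))/s$, we have $\gamma_0=\eta\Gamma$ and $|M^{-1}E|_m=\Xi$. For $y\in\mathbf 1^\perp$,
$$\operatorname{Re}y^*Hy\ge\cos\psi\,\min_k|v_k^\circ|^2\,\lambda_2(L)\min_{c\in\mathbb C}|y-c\mathbf 1|^2\ge\lambda|y|_m^2,$$
which is (4). Case (a) now follows from Theorem 2.

For consistent set-points, $r=1$, $E=0$, and $VM^{-1}HV^{-1}=e^{\mathrm j\kappa}Y(0)-K$. So case (b) is Condition 2. No restriction on the phases is needed here: for $E=0$, the proof of (11) does not use (4), and Step 3 bounds $\|y\|_m$ directly. ∎

*Proof of Corollary 1.* Let $c=\cos2\Theta$. The hypotheses give $b\le\frac{25}{16}\cdot\frac{\sqrt2}{12}c^2<0.185c^2$. After multiplication by $\cos\Theta$, the right side of (5) equals $c$. The left side is at most $b+\frac{2\sqrt2}\pi\sqrt b+\sqrt2\gamma<0.93c$. ∎

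*Proof of Theorem 4(i).* We use (3) with the weights (18), $a=\alpha$, $r=1$, and $E=0$. Here $\varphi\le\pi/4$ and $\varphi+\psi\le\pi/2$. Also $\psi<\pi/2$, because $\delta<\pi/2$. It remains to check the spectral hypothesis of Theorem 3.

Let $(sM+H)z=0$ with $z\ne0$ and $\operatorname{Re}s\ge0$. Then
$$s\sum_km_k|z_k|^2+\sum_ew_e|(B^{\mathsf T}z)_e|^2=0.$$
If $s=0$, then $z\in\mathbb C\mathbf 1$. This eigenvalue is simple, since $\mathbf 1^{\mathsf T}H=0$ and $\mathbf 1^{\mathsf T}M\mathbf 1\ne0$.

If $s\ne0$, both terms are nonzero, and their arguments have moduli at most $\pi/2+\varphi$ and $\psi$. They can cancel only if $\varphi+\psi=\pi/2$ and both bounds are attained with opposite signs. In that case $\Theta>0$, and for one choice of sign $z$ is supported on nodes with $\arg v_k^\circ=\pm\Theta/2$. At the same time, some edge with $(B^{\mathsf T}z)_e\ne0$ has both ends at angle $\mp\Theta/2$. This is impossible. ∎

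*Proof of Theorem 4(ii).* In the coordinates above, the reduced-order model is $\dot z=-\alpha g(z)-M^{-1}Hz$. We join one subnetwork that rules out small $\alpha$ to another that rules out all remaining values.

*Step 1: two stars.* Take two hubs at voltage angle $0$. Attach to each of them $n_0$ leaves at angle $\Theta$, using lines of admittance $e^{-\mathrm j\kappa}$. Join the hubs by a line of admittance $\sigma e^{-\mathrm j(\kappa+\delta)}$. All magnitudes are one, and the power set-points are defined by the resulting power flow.

For $\alpha=0$, consider states with hub values $\pm z_h$ and leaf values $\pm z_l$. They satisfy
$$\dot z_h=n_0e^{\mathrm j\Theta}(z_l-z_h)-2\sigma e^{-\mathrm j\delta}z_h,\qquad\dot z_l=e^{-\mathrm j\Theta}(z_h-z_l).$$
For $n_0\ge2$, this system has the eigenvalue
$$s=-\frac{2\sigma}{n_0e^{\mathrm j(2\Theta+\delta)}+e^{\mathrm j\delta}}+O(\sigma^2).$$
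Since $\cos(2\Theta+\delta)<0$, we can fix $n_0$ large and then $\sigma$ small so that $\operatorname{Re}s>0$. By continuity, there is $\alpha_1>0$ such that the Jacobian at $z=\mathbf 1$ has an eigenvalue with positive real part for all $\alpha\in[0,\alpha_1]$.

*Step 2: a weak ring.* Add a ring of five converters at angle $0$, with line admittances $\beta e^{-\mathrm j\kappa}$. Join one of them to a hub by a line of admittance $\beta^2e^{-\mathrm j\kappa}$. By compactness of $[0,\alpha_1]$, the instability persists on this interval for all small $\beta\le1$.

Now let $\alpha\ge\alpha_1$, and allow an additive disturbance of norm at most $\beta^2$ in the reduced-order model. For some $R\ge2$ independent of $\alpha$ and $\beta$, the cubic term makes $\{\max_k|z_k|\le R\}$ forward invariant. On this set, the ring nodes satisfy
$$\dot z_k=\beta(z_{k-1}+z_{k+1}-2z_k)-\alpha g(z_k)+O(\beta^2).$$
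For small $\beta$, the constraints $\big||z_k|-1\big|\le\sqrt\beta$ on the ring are preserved, because $\alpha_1\sqrt\beta$ dominates $\beta$. Under these constraints the ring phases obey
$$\dot\theta_k=\beta\big[\sin(\theta_{k-1}-\theta_k)+\sin(\theta_{k+1}-\theta_k)+O(\sqrt\beta)\big],$$
uniformly in $\alpha$. Without the error term, the phase differences have the equilibrium $\theta_{k+1}-\theta_k=2\pi/5$. It is exponentially stable because $\cos(2\pi/5)>0$. A small sublevel set of a quadratic Lyapunov function for it therefore remains forward invariant when $\beta$ is small.

Fix such a $\beta$. We have found a compact set $\Omega$ with nonempty interior that is disjoint from $\mathbb C\mathbf 1$. It is forward invariant for all $\alpha\ge\alpha_1$ and all admissible disturbances. This settles the reduced-order model.

*Step 3: the full model.* Fix $\alpha$ and the inner loops. As $\eta\to0$, the slow eigenvalues of the linearization of (3) converge to those of the reduced-order model. So $\mathcal T$ is unstable if $\alpha\le\alpha_1$ and $\eta$ is small.

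If $\alpha\ge\alpha_1$, choose $\ell>0$ such that $|M^{-1}Cx|\le\beta^2$ whenever $x^*Px\le\ell$. On $\Omega\times\{x^*Px\le\ell\}$, the derivative $\dot z$ is bounded independently of $\eta$. This set is therefore forward invariant for small $\eta$. It has positive measure and positive distance from the target. ∎

*Proof of Proposition 1.* Consider solutions of (14) proportional to $e^{st}$, with $\operatorname{Re}s\ge0$ and $s\ne0$. Put
$$P_v=K_{p,v}+K_{i,v}/s,\qquad Q=sC_f+P_v,\qquad R=L_f(sL_f+K_{p,f}+K_{i,f}/s)^{-1}.$$
With $e_v=v-\hat v$, equations (14) give $Qe_v=-sC_f\hat v+i_f-i_f^r$ and $i_f-i_f^r=-sRi_f^r$. Hence
$$e_v=-sQ^{-1}\big[C_f+R(Y_f+Y(s))\big]\hat v-sQ^{-1}R\big[Y_f+Y(s)-P_v\big]e_v.$$
We have $|R|\le\tau_f$, $|Y(s)|\le y_R$, and $|Q_k|\ge K_{p,v,k}$. The first hypothesis gives $|s/Q_k|\le1/c_{f,k}$ on the imaginary axis, and the maximum principle extends this to the right half-plane. It follows that $|sP_{v,k}/Q_k|\le\frac32K_{p,v,k}/c_{f,k}$.

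By the second hypothesis, the coefficient of $e_v$ on the right has norm at most $\frac12$, and that of $\hat v$ has norm at most $\frac32\tau_v|s|$. Thus $|e_v|\le3\tau_v|s||\hat v|$.

For $\hat v=0$, this forces $v=0$, and then all states vanish. For $s=0$, the integrator equations force the same conclusion. So Assumption 1 holds. Finally,
$$\frac{Y(s)-Y(0)}s=-BL_TZ_T^{-1}(Z_T+sL_T)^{-1}B^{\mathsf T}$$
has norm at most $\rho|L|$, and $(\hat Y(s)-Y(s))\hat v=Y(s)e_v$. This gives the bounds on $\Gamma$. ∎

## Appendix C. Comparison with the conditions of [1]

Assume the hypotheses of [1, Th. 6]. Then $e^{\mathrm j\kappa}Y(0)=L$ and $\Theta\le\pi/2$. For a unit vector $v\perp v^\circ$, Bessel's inequality gives
$$v^*Lv\ge\lambda_2(L)\Big(1-\frac{|\mathbf 1^{\mathsf T}v|^2}n\Big)\ge\lambda_2(L)\frac{|\mathbf 1^{\mathsf T}v^\circ|^2}{n|v^\circ|^2}\ge\frac{v_{\min}^{\star2}}{2v_{\max}^{\star2}}\lambda_2(L).$$
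The first inequality of [1, Condition 4] bounds $\max_k\operatorname{Re}K_{kk}+\alpha+c_L$ by the last expression, where $c_L>0$ is the load margin. Hence $\lambda_*-\alpha\ge c_L$.

For the rest of this appendix we use the notation of [1]. The proof of [1, Th. 6] shows that the Lyapunov functions of the three fast subsystems satisfy
$$\frac d{dt}\sum_{i=2}^4\mu_iV_i\le-\psi^{\mathsf T}M\psi-\psi'^{\mathsf T}M'\psi'+\psi_1(\alpha_1\psi_1-\beta_{1,2}\psi_2).$$
Here $M,M'\succ0$, $\psi_2=|Bi_t-Y(0)\hat v|$, and $\beta_{1,2}/\alpha_1=5\eta|K-L|/c_L$. The reference dynamics enter that estimate only through $|\frac d{dt}\hat v|\le\psi_1+\eta\psi_2$. It therefore holds for any input $\hat v$ and any real number $\psi_1$ satisfying this bound. Taking $\hat v=0$ and $\psi_1=0$ gives Assumption 1.

Next take a harmonic steady state with $|\frac d{dt}\hat v|=1$, and put $\psi_1=1-\eta\psi_2$. The left side vanishes, so $\psi_1(\alpha_1\psi_1-\beta_{1,2}\psi_2)>0$. Thus $\psi_1$ never vanishes. It is positive at high frequency, and by continuity at all frequencies. It follows that $(\eta+\beta_{1,2}/\alpha_1)\psi_2<1$, and so
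$$\eta\Gamma\le\frac{c_L}{c_L+5|K-L|}<\frac{\lambda_*-\alpha}{\lambda_*-\alpha+|K-L|}.$$
These are the hypotheses of Theorem 5(b).
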